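\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\W}{\mathsf{W}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Souls and reflection groups]{Souls and the rigidity of reflection groups in non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct Riemannian proof of the rigidity theorem of Fang and Grove for indecomposable co-compact reflection groups on non-negatively curved manifolds. The splitting theorem for Alexandrov spaces behind the original proof is replaced by the soul construction and Rauch comparison. In the spherical case, the equivariant diffeomorphism is built from the distance functions to the mirrors.
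\end{abstract}

\maketitle

By classical work of Coxeter, an irreducible co-compact reflection group of euclidean space has a simplex as its chamber, and so does a reflection group of the round sphere without fixed points (cf.\ \cite{Bo}). Fang, Grove and Thorbergsson \cite{FGT} showed that the linear models also govern reflection groups in variable positive curvature. Fang and Grove \cite{FG} then treated non-negative curvature. Our purpose is to simplify the proof of their \emph{Rigidity Theorem}.

We keep their terminology. Let $M$ be a complete connected Riemannian manifold. An isometric involution is a \emph{reflection} if some component of its fixed point set is a hypersurface, and each such component is a \emph{mirror}. A \emph{reflection group} $\W$ is a discrete group of isometries generated by reflections. Its action is \emph{indecomposable} if $M/\W$ is not isometric to a finite quotient of a non-trivial metric product. Curvature means sectional curvature.

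\begin{main}[Fang--Grove]\label{A}
Let $\W$ be an indecomposable co-compact reflection group of a complete non-negatively curved manifold $M^n$, and suppose that the mirrors have no common point. Then $M$ is isometric to $\R^n$ or to a flat torus, or it is equivariantly diffeomorphic to $\Sph^n$ or $\RP^n$ with a linear action.
\end{main}

The proof in \cite{FG}, the only one we know of, begins by passing to a Coxeter cover and decomposing its chamber by W\"orner's splitting theorem for Alexandrov spaces with boundary \cite{Wo}. The chamber is then recognized as a simplex. In the spherical case it is given a metric of constant curvature as in \cite{FGT}, and the flat case uses Bieberbach's theorem.

We use none of these steps. Instead we decompose the universal cover by de Rham's theorem, which leaves the following statement about one factor.

\begin{main}\label{B}
Let $N^n$ be compact, simply connected, non-negatively curved and de Rham irreducible, and let $\W$ be a reflection group of $N$ without fixed points. Then $\W$ is a finite Coxeter group of rank $n+1$.

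Let $\G\supset\W$ be a finite group of isometries normalizing each irreducible factor of $\W$. Then the reflection representation of $\W$ extends to $\G$, and $N$ is $\G$-equivariantly diffeomorphic to its unit sphere.
\end{main}

The main observation is this. Take a minimal family of faces with no common point, and omit one of them. The others intersect in the soul of a convex set. Folding $N$ onto a chamber and then applying the Sharafutdinov map retracts \emph{all of $N$} onto this soul without increasing distances. Since the normals to the mirrors are parallel, the soul is then a metric factor of $N$, and hence a point. The larger group $\G$ in Theorem \ref{B} takes care of deck transformations, so that actions with a non-trivial chamber stabilizer need no separate argument.

We also recover the metric decomposition in \cite[Theorem C]{FG}.

\begin{cor*}
For any co-compact reflection group of a complete non-negatively curved manifold, the lifted reflection group of the universal cover acts as a metric product of actions of three kinds: actions with a fixed point, irreducible affine Coxeter actions on euclidean spaces, and actions on spheres as in Theorem \ref{B}.
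\end{cor*}

The description in \cite{FG} of the case where all mirrors meet is a separate theorem, which we do not reprove.

Several ideas below come from earlier work. Intersections of faces appear as souls in \cite{Wo}. The equivariant soul construction on a residue is suggested in \cite[Remark 2.5]{FG}, for use after W\"orner's theorem has been applied. Proposition \ref{split} is a compact version of the theorem of Strake \cite{St} and Yim \cite{Yi2} on souls with trivial normal holonomy. We prove it in full, by playing Rauch comparison against a retraction as in \cite{Yi2,Per}, followed by Walschap's Riccati argument \cite{Wa}. The linear algebra in Lemma \ref{signs}(2) is familiar from euclidean reflection groups \cite{Bo}, and the use of open books is borrowed from \cite[Section 3]{FG}.

Section 1 lists the standard facts we quote and proves a lemma on the distance functions to the mirrors. Section 2 contains the splitting argument, and Section 3 constructs the diffeomorphism of Theorem \ref{B}. The Corollary and Theorem \ref{A} are deduced in Section 4.

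\section{Preliminaries and the sign lemma}

\begin{rem}[Chambers]\label{chambers}
Let $\W$ be a reflection group of a complete simply connected manifold $N$. The following is standard, see \cite[Section 10.1]{Da} and \cite{AKLM}.

Each reflection fixes exactly one mirror and interchanges its two sides. Let $C$ be a \emph{chamber}, the closure of a component of the complement of the mirrors. Let $\Lambda_i$, $i\in I$, be the mirrors bounding it, with reflections $r_i$, closed sides $H_i\supset C$ and inward unit normals $n_i$. The $r_i$ are Coxeter generators of $\W$, and $\W$ is simply transitive on chambers. The set $C=\bigcap H_i$ meets every orbit exactly once. The isotropy group of $x\in C$ is generated by the $r_i$ fixing $x$. The corresponding $n_i$ are linearly independent at $x$, with $\langle n_i,n_j\rangle=-\cos(\pi/m_{ij})$, where $m_{ij}$ is the order of $r_ir_j$.

For $J\subset I$, the group $\W_J=\langle r_j: j\in J\rangle$ is a reflection group with chamber $\bigcap_{j\in J}H_j$, and the \emph{residue} $\W_JC$ lies in $H_k$ for $k\notin J$. We write $F_i=C\cap\Lambda_i$ for the \emph{faces} and put $F_J=C\cap\bigcap_{j\in J}\Lambda_j$.

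A map is \emph{short} if it does not increase lengths of curves. The \emph{folding} $N\to N/\W=C$ is a short retraction.
\end{rem}

\begin{rem}[Souls]\label{souls}
By a \emph{convex} set we mean a compact, connected, locally convex subset of a non-negatively curved manifold. If such a set $K=K_0$ has boundary, then $\dist(\cdot,\partial K)$ is concave along geodesics in $K$, and its maximum set $K_1$ is convex and of smaller dimension. Iteration gives $K_0\supset K_1\supset\dots\supset S$, where the \emph{soul} $S$ is a closed connected totally geodesic submanifold \cite{CG2}.

The distance to $S$ has no critical points in $K-S$. That is, zero is never a convex combination of initial directions of shortest geodesics in $K$ to $S$ (cf.\ \cite{Pet}). There is a strong deformation retraction of $K$ onto $S$ by short maps \cite{Sh,Yi1}. It is canonical, and so commutes with all isometries preserving $K$.
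\end{rem}

\begin{rem}[Smoothing]\label{smoothing}
Let $\Phi$ be a Lipschitz map from a closed manifold to a vector space, equivariant under a finite group acting linearly on the target. Its generalized differential $\partial\Phi(x)$ is the convex hull of all limits of $d\Phi_y$ as $y\to x$; any null set of points $y$ may be disregarded.

Convolving in charts, patching and averaging over the group gives smooth equivariant maps $\Phi_k$ converging uniformly to $\Phi$, such that all limits of $(d\Phi_k)_{x_k}$ with $x_k\to x$ lie in $\partial\Phi(x)$ (cf.\ \cite{GS,KT}). The $\Phi_k$ are uniformly Lipschitz. Near an invariant compact set around which $\Phi$ is smooth, we may take $\Phi_k=\Phi$.
\end{rem}

Until the end of Section 3, $N^n$ is compact, simply connected and non-negatively curved, and $\W$ is a reflection group of $N$, necessarily finite. The function $d_i=\dist(\cdot,\Lambda_i)$ is concave on $H_i$.

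A shortest geodesic from an interior point $x$ of $C$ to $\Lambda_i$ stays in $C$. Indeed, it extends to a shortest geodesic from $x$ to $r_ix$, and both of these points are interior to $H_j$ for $j\ne i$. Reflecting a part outside $H_j$ would give a broken shortest curve. By taking limits, every point of $C$ has a shortest geodesic to $\Lambda_i$ that lies in $C$.

For $x\in C-F_i$ let $\partial_i(x)$ be the convex hull of the unit vectors $-\dot c(0)$, where $c$ runs through these geodesics in $C$. For $x\in F_i$ put $\partial_i(x)=\{n_i\}$. These sets are compact and upper semicontinuous in $x$. By first variation, the derivative of $d_i$ along a geodesic in $C$ with initial vector $u$ satisfies
\begin{equation}\label{fv}
d_i'(u)\le\langle g,u\rangle\qquad\text{for all } g\in\partial_i(x).
\end{equation}
At interior points equality holds for some $g$.

\begin{lem}[Signs]\label{signs}
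Let $x\in C$, and choose $g_i\in\partial_i(x)$ for each $i\in I$.
\begin{enumerate}
\item For $i\neq j$ we have $\langle g_i,g_j\rangle\le0$, with strict inequality if $m_{ij}>2$.
\item If $v=\sum c_ig_i$ satisfies $\langle v,g_i\rangle\ge0$ for all $i$, then $\sum_{c_i<0}c_ig_i=0$, and $\{i: c_i<0\}$ is a union of components of the Coxeter diagram.
\end{enumerate}
In particular, if the diagram is connected, the coefficients of a non-trivial linear relation among the $g_i$ are all positive or all negative.
\end{lem}

\begin{proof}
By bilinearity it suffices to prove (1) for unit vectors. It is known if $x\in F_i\cap F_j$. If $x\in F_j-F_i$, the geodesic defining $g_i$ lies in $H_j$, so $\langle g_i,n_j\rangle\le0$. In case of equality it stays in $\Lambda_j$. Then $n_i\perp n_j$ at its end point, and $m_{ij}=2$.

If $x\notin F_j$, let $c:[0,\ell]\to C$ be the geodesic defining $g_j$, and take $g\in\partial_i(c(\ell))$. Concavity and \eqref{fv} give
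\[
-\langle g_i,g_j\rangle\ \ge\ (d_i\circ c)'(0^+)\ \ge\ (d_i\circ c)'(\ell^-)\ \ge\ -\langle g,n_j\rangle ,
\]
and the previous cases apply at $c(\ell)\in F_j$.

For (2), put $z=\sum_{c_i<0}|c_i|g_i$. By (1) we have $0\le\langle v,z\rangle\le-|z|^2$, so $z=0$. If $c_k\ge0$, then $\langle z,g_k\rangle=0$ forces $m_{ik}=2$ whenever $c_i<0$.
\end{proof}

\section{Metric splitting: Faces without a common point}

We first show that the remaining faces can be ignored once a minimal family without a common point has been chosen.

\begin{lem}[Commutation]\label{commute}
If $I_0\subset I$ is minimal with $F_{I_0}=\emptyset$, then $\W=\W_{I_0}\times\W_{I-I_0}$.
\end{lem}

\begin{proof}
Fix $j\in I_0$, let $x$ minimize $d_j$ on $F_{I_0-j}$, and take $g_j\in\partial_j(x)$. Let $T\subset I-I_0$ index the other faces through $x$. Suppose that $\langle u,n_i\rangle=0$ for $i\in I_0-j$ and $\langle u,n_k\rangle\ge0$ for $k\in T$. Then the geodesic in direction $u$ initially stays in $F_{I_0-j}$, so $\langle g_j,u\rangle\ge0$ by \eqref{fv}. By duality there is a relation
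\[
-g_j+\sum_{i\in I_0-j}c_in_i+\sum_{k\in T}c_kn_k=0,\qquad c_k\ge0\ \text{ for } k\in T.
\]
The indices with negative coefficient include $j$ and lie in $I_0$. By Lemma \ref{signs}(2), the whole component of $j$ lies in $I_0$.
\end{proof}

\begin{lem}[Soul]\label{soul}
Suppose that $F_I=\emptyset$, while every proper subfamily of the faces has a common point. Fix an index $0\in I$ and put $J=I-0$. Then the residue $R=\W_JC$ is convex, and its soul is $F_J$.
\end{lem}

\begin{proof}
We have $R=\bigcap_{w\in\W_J}wH_0$, because both sides are $\W_J$-invariant and meet the chamber of $\W_J$ in $C$. So $R$ is locally convex, and it is connected since all its chambers contain $F_J$. The set $F_J=R^{\W_J}$ misses $\Lambda_0$, hence every $w\Lambda_0$, hence $\partial R$. It is therefore a union of components of $N^{\W_J}$, which are closed totally geodesic submanifolds.

Let $R=K_0\supset K_1\supset\dots\supset S$ be the soul construction, and let $V$ be a component of $F_J$. The deformation retraction is $\W_J$-equivariant, so it moves $V$ within itself, and $V$ meets $S$. If $V\subset K_t$, the concave function $\dist(\cdot,\partial K_t)$ is constant on the closed manifold $V$, whence $V\subset K_{t+1}$. Thus $V\subset S$.

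Take $p\in V$. The space $T_pS$ is $\W_J$-invariant, so each $n_j$, $j\in J$, is either tangent or normal to $S$. Let $J'$ index the normal ones. Since $T_pS$ contains $T_pV=\bigcap_{j\in J}n_j^\perp$, a dimension count gives $T_pS=\bigcap_{j\in J'}n_j^\perp$. Hence $S$ is a component of $N^{\W_{J'}}$.

Now $R^{\W_{J'}}$ deformation retracts onto $S$, so it is connected and equals $S$. In particular $F_{J'}\subset S$, and $S$ misses $F_0\subset\partial R$. By hypothesis this forces $J'=J$, so $S=R^{\W_J}=F_J$.
\end{proof}

The next statement does not involve reflections.

\begin{prop}[Splitting]\label{split}
Let $V\subset N$ be a closed connected totally geodesic submanifold with a parallel normal frame. If there is a short retraction $\Pi:N\to V$, then $TV$ extends to a parallel distribution on $N$.
\end{prop}

\begin{proof}
Call a closed totally geodesic submanifold a \emph{leaf} if it has a parallel normal frame and $\Pi$ maps it isometrically onto $V$. Thus $V$ is a leaf. Choose $\epsilon>0$ with $\sec\le\epsilon^{-2}$, and let $\Disc$ be the open $\epsilon$-ball in $\R^m$, where $m$ is the codimension of $V$. Given a leaf $V'$, use a parallel orthonormal frame to regard $\xi\in\Disc$ as a normal field, and put
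\[
f:V'\times\Disc\to N,\qquad f(p,\xi)=f_\xi(p)=\exp_p\xi .
\]
We claim that $f$ is a local isometry for a product metric, and that each $f_\xi(V')$ is a leaf.

For $u\in T_pV'$, the Jacobi field $X(t)=df_{t\xi}(u)$ has $X'(0)=0$. So $X'=UX$, where the symmetric operator $U$ solves
\begin{equation}\label{ric}
U'+U^2+\mathcal R=0
\end{equation}
with $U(0)=0$, and $\mathcal R$ is the curvature operator along the geodesic. As $0\le\mathcal R\le1$, the solution exists on $[0,1]$ and $U\le0$. Hence $|X|$ is non-increasing, and $f_\xi$ is short.

The short map $(\Pi|_{V'})^{-1}\circ\Pi\circ f_\xi$ of the closed manifold $V'$ is homotopic to the identity, so it is onto. A short surjection of a compact length space onto itself is an isometry. Therefore $f_\xi$ preserves distances, its image is totally geodesic, and $\Pi$ maps this image isometrically onto $V$. Moreover $|X|$ is constant, so $\langle UX,X\rangle=0$, and $U\le0$ gives $X'=0$.

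A variation of $\xi$ gives a Jacobi field $Y$ with $Y(0)=0$ and $Y'(0)\perp V'$. The constant $\langle Y',X\rangle-\langle Y,X'\rangle$ vanishes, so $Y\perp X$. There are no conjugate points within distance $\epsilon$. Thus $f$ is a local diffeomorphism, and the pulled back metric is $g_{V'}+h_p$ for a family of metrics $h_p$ on $\Disc$.

Along a complete geodesic $\gamma$ of $V'\times\{\xi\}$, the coordinate fields of $\Disc$ are Jacobi fields framing the normal space. Write $Y'=UY$ for these fields. This new operator $U$ is symmetric, being a shape operator of $\{p\}\times\Disc$, and it satisfies \eqref{ric} along $\gamma$. Hence
\[
(\tr U)'\le-\tr U^2\le-(\tr U)^2/m
\]
on all of $\R$. This forces $\tr U=0$, and then $U=0$. So $h_p$ is independent of $p$, which proves the claim.

The union of all leaves now contains its own $\epsilon$-neighborhood, so it is $N$. Two leaves through a point $x$ have the same tangent space there. For if unit vectors $u,u'$ tangent to them have the same image in $TV$, then $\Pi$ maps $\exp_x(tu)$ and $\exp_x(-tu')$ to points at distance $2t$ for small $t>0$, whence $u=u'$. The tangent spaces of the leaves thus form a distribution, which is parallel by the claim.
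\end{proof}

\begin{cor}[Vertices]\label{vertices}
If $N$ is de Rham irreducible and $\W$ has no fixed point, then $|I|=n+1$. For each $i\in I$, the set $F_{I-i}$ is a point and the residue $\W_{I-i}C$ is contractible.
\end{cor}

\begin{proof}
Since $F_I=\emptyset$, we can choose $I_0$ as in Lemma \ref{commute}. The group $\W_{I_0}$ has chamber $\W_{I-I_0}C$, whose faces $\W_{I-I_0}F_i$ have the same pattern of intersections as the $F_i$, $i\in I_0$. So Lemma \ref{soul} applies to $\W_{I_0}$. For $i\in I_0$ and $J=I_0-i$, it shows that $V=\W_{I-I_0}F_J$ is the soul of a convex set containing the chamber of $\W_{I_0}$.

Folding onto that chamber and then retracting to the soul gives a short retraction $N\to V$. The $n_j$, $j\in J$, form a parallel normal frame of $V$, and $J\neq\emptyset$. By Proposition \ref{split} and irreducibility, $V$ is a point $p$, and $|J|=n$.

Any $r_k$ with $k\notin I_0$ would fix $p$, and $n_k$ would be orthogonal to the basis $n_j$, $j\in J$, of $T_pN$. Hence $I_0=I$.
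\end{proof}

\section{Equivariant smooth rigidity: The map to the sphere}

We now assume the hypotheses of Theorem \ref{B}. Its first assertion is contained in Corollary \ref{vertices}. Write $\G=\W\rtimes\A$, where $\A$ is the stabilizer of $C$. Let $E=\R^{n+1}$ be the reflection representation of $\W$, with unit simple roots $\alpha_i$. It extends to $\G$ by letting $\A$ permute the $\alpha_i$ as it permutes the faces. Since $n\ge2$, it suffices to find an equivariant \emph{local} diffeomorphism $N\to\Sph(E)$.

Fix a component $b\subset I$ of the Coxeter diagram and put $J=I-b$. The corresponding decomposition $E=E_b\oplus E_J$ is $\G$-invariant. Put
\[
K=\W_JC,\qquad \G_K=\W_J\rtimes\A,\qquad B=N^{\W_b},\qquad Z=N^{\W_J}.
\]
Then $K$ is the chamber of $\W_b$, its stabilizer is $\G_K$, and $\G=\W_b\rtimes\G_K$. Also $B\cap Z=\emptyset$ and $\dim Z=|b|-1$. In this section the index $i$ runs through $b$, and both $\partial_i$ and Lemma \ref{signs} refer to the group $\W_b$ with chamber $K$.

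Define a $\G$-equivariant Lipschitz map $L:N\to E_b$, with zero set $B$, by
\[
\langle L(x),\alpha_i\rangle=d_i(x),\qquad L(wx)=wL(x)\qquad(x\in K,\ w\in\W_b).
\]

\begin{lem}[Transversality]\label{trans}
For all $x\in N$ and $D\in\partial L(x)$, the image of $D$ and the vector $L(x)$ together span $E_b$.
\end{lem}

\begin{proof}
We may assume $x\in K$. Let $T=\{i: d_i(x)=0\}$. The adjoint of $D$ satisfies
\begin{equation}\label{rows}
\begin{aligned}
D^*\alpha_i&=n_i &&\text{for } i\in T,\\
D^*\alpha_i&\in\partial_i(x)+\operatorname{span}\{n_t:t\in T\} &&\text{for } i\notin T.
\end{aligned}
\end{equation}
Indeed, these conditions are convex and hold for limits of differentials from inside $K$. They are preserved by $D\mapsto r_tDr_t$ for $t\in T$, because $r_t$ changes vectors by multiples of $\alpha_t$ and $n_t$ respectively, and $\langle\alpha_i,\alpha_t\rangle=\langle n_i,n_t\rangle$ for $i\in T$. This accounts for the other chambers at $x$.

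Suppose that $\sum c_i\alpha_i$ is orthogonal to $L(x)$ and to the image of $D$. By \eqref{rows} there is a relation $\sum c_i'g_i=0$ with $g_i\in\partial_i(x)$ and $c_i'=c_i$ for $i\notin T$. By Lemma \ref{signs} the $c_i'$ are all positive, all negative or all zero. Since $\sum_{i\notin T}c_id_i(x)=0$, we get $c_i=0$ for $i\notin T$. The remaining $c_i$ vanish because the $n_t$ are independent.
\end{proof}

Let $L_k$ be smoothings of $L$ as in Remark \ref{smoothing}, with $k$ always large. By compactness, $dL_k$ and $L_k$ also satisfy the conclusion of Lemma \ref{trans}.

By equivariance $L_k$ vanishes on $B$. At a point of $B$, by \eqref{rows}, $\partial L$ consists of a single map, which is an isometry on the normal space of $B$. Integrating along normal geodesics near $B$, and using uniform convergence elsewhere, we see that $|L_k-L|/|L|\to0$ uniformly on $N-B$. Thus $B$ is the regular zero set of $L_k$, and
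\[
\theta=L_k/|L_k|:\ N-B\longrightarrow\Sph(E_b)
\]
is an equivariant submersion, uniformly close to $L/|L|$.

If $\W$ is irreducible, then $B=\emptyset$, and $\theta$ is the required local diffeomorphism. Otherwise $\theta$ makes $N$ an open book with binding $B$. Its \emph{pages}, the closures of the fibers, are compact manifolds with boundary $B$. We show next that they are discs.

Folding retracts a contractible residue $\W_{I-i}C$ onto $K$. So $K$ is contractible, and its soul is a point $q$. This point is fixed by $\G_K$, and in particular lies in $Z$. It maximizes $\min d_i$, so by first variation there is a non-trivial relation $\sum c_ig_i=0$, $g_i\in\partial_i(q)$, involving only indices for which $d_i(q)$ is minimal. By Lemma \ref{signs} all indices occur. Hence
\[
q\in P_0:=\{x\in K:\ \text{all } d_i(x) \text{ are equal}\}.
\]
Let $P$ be the page through $q$. It is $\G_K$-invariant, $P-B$ is interior to $K$, and $P$ lies in any given neighborhood of $P_0$ once $k$ is large.

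\begin{lem}[Page]\label{page}
The page $P$ is $\G_K$-equivariantly diffeomorphic to the closed unit disc in $E_J$.
\end{lem}

\begin{proof}
We apply critical point theory to $\rho=\dist(\cdot,Z)$ on $P$.

\emph{Near $q$.} Let $y\in Z\cap K$ and $g_i\in\partial_i(y)$. Averaging over $\W_J$ shows that the projection $\bar g_i$ of $g_i$ to $T_yZ$ also lies in $\partial_i(y)$. As $\dim Z=|b|-1$, Lemma \ref{signs} shows that the $\bar g_i$ satisfy a relation with positive coefficients, and that any $|b|-1$ of them are independent. Consequently
\begin{equation}\label{span}
u\in T_yZ\ \text{ and }\ \langle g_i,u\rangle\ge0\ \text{ for all } i\quad\Longrightarrow\quad u=0 .
\end{equation}
The set $Z\cap K$ deformation retracts to $q$, so it is connected and hence convex. If $y\in P_0\cap Z$, then $d_i(q)\ge d_i(y)$ for all $i$. By concavity and \eqref{fv}, a non-constant geodesic in $Z\cap K$ from $y$ to $q$ would contradict \eqref{span}. Thus $P_0\cap Z=\{q\}$.

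Identify the normal spaces of $Z$ with $E_J$ by $n_j\mapsto\alpha_j$. This gives equivariant normal coordinates $(y,z)\in Z\times E_J$ in which $\rho=|z|$. By \eqref{span}, the elements of $\partial L(q)$ induce a compact convex set of isomorphisms $T_qZ\to E_b/\R L(q)$. On a small neighborhood $O$ of $q$, independent of $k$, the $y$-derivative of $L_k$ modulo $\R L_k(q)$ stays close to this set. By the mean value theorem, $P\cap O$ meets each slice $z=\text{const}$ at most once, and transversally. So $z$ is a chart on $P\cap O$, and $P\cap Z=\{q\}$.

\emph{Away from $q$.} Since $Z$ is $\W_b$-invariant, the reflection argument of Section 1 shows that shortest geodesics to $Z$ from interior points of $K$ stay in $K$. For $x\in K-Z$, let $\Omega(x)$ be the convex hull of the initial unit vectors of the shortest geodesics to $Z$ that lie in $K$. Such a geodesic ends orthogonally to $Z$, hence to the $\bar g_i$. By \eqref{fv} and concavity, every $d_i$ is non-decreasing along it. Therefore
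\begin{equation}\label{mono}
\langle v,g_i\rangle\ge0\qquad\text{for } v\in\Omega(x),\ g_i\in\partial_i(x).
\end{equation}

If $x\in P_0-\{q\}$, then $0\notin\Omega(x)$. Otherwise equality holds in \eqref{mono} for every direction occurring in a vanishing convex combination. All $d_i$ are then constant along the corresponding geodesics, which therefore end in $P_0\cap Z=\{q\}$. This makes $x$ critical for the distance to the soul $q$, contrary to Remark \ref{souls}.

It follows that at such a point a relation
\[
\lambda v=\sum c_ig_i,\qquad \lambda\ge0,\quad \sum c_i=0,\quad v\in\Omega(x),\quad g_i\in\partial_i(x),
\]
must be trivial. Indeed, by \eqref{mono} and Lemma \ref{signs}(2), either all or none of the $c_i$ are negative. So they vanish, and then $\lambda=0$.

The normal space of $P$ is $dL_k^*(L_k(q)^\perp)$, and $L(q)^\perp$ consists of the $\sum c_i\alpha_i$ with $\sum c_i=0$. Points of $P_0$ are interior to $K$ or lie in $B$, so \eqref{rows} gives $D^*\alpha_i\in\partial_i(x)$ there. By compactness, for large $k$ and $x\in P-O$, no element of $\Omega(x)$ is normal to $P$. Hence there is $Y\in T_xP$ with
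\begin{equation}\label{grad}
\langle Y,v\rangle<0\qquad\text{for all } v\in\Omega(x).
\end{equation}

\emph{Along $B$.} Here the inward unit normal of $B$ in $P$ has the form $\nu=\sum a_in_i$. Since $dL_k(\nu)$ is a positive multiple of $L_k(q)$, we have $\langle\nu,n_i\rangle>0$ for all $i$. Lemma \ref{signs}(2) and the independence of the $n_i$ give $a_i\ge0$, and then $\langle\nu,n_i\rangle>0$ gives $a_i>0$. A geodesic from $B$ to $Z$ is not tangent to $B$, so its direction satisfies \eqref{mono} strictly for some $i$. Thus the outward vector $Y=-\nu$ satisfies \eqref{grad}.

Condition \eqref{grad} is open and convex. By patching and averaging we obtain a $\G_K$-invariant vector field on $P$ that satisfies it off $q$, points outward along $B$, and is the radial field of the chart $z$ near $q$. The function $\rho$ increases along its flow, at a definite rate outside any neighborhood of $q$. So every non-constant flow line runs from $q$ to $B$, and rescaling the flow lines gives the diffeomorphism.
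\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
It remains to assemble the pages when $J\neq\emptyset$. The nearest point projection to $B$ and the map $L_k$ give equivariant coordinates $(p,\zeta)\in B\times E_b$ near $B$. Put $\theta_0=\theta(q)$. By Lemma \ref{page} and the equivariant uniqueness of collars, we may identify $P$ with the hemisphere $\{t\ge0\}$ of the unit sphere in $\R\times E_J$ so that, for small $t$,
\[
(p,t\theta_0)\quad\text{corresponds to}\quad \bigl(t,\sqrt{1-t^2}\,\beta(p)\bigr).
\]
Here $\beta:B\to\Sph(E_J)$ is an equivariant diffeomorphism.

Choose a $\G$-invariant connection for $\theta$ that is the product connection near $B$. Parallel transport identifies all pages with $P$, so they are connected. If $r_i$ fixes a point of $\Sph(E_b)$, it fixes the corresponding page pointwise near $B$. Having finite order, it then fixes that whole page pointwise.

Let $\Delta\ni\theta_0$ be the closed chamber of $\W_b$ in $\Sph(E_b)$. If $\theta(x)\in\Delta$, transport $x$ to $P$ along the shortest arc from $\theta(x)$ to $\theta_0$, and let $\tau(x)\in E_J$ be the second component of the result. By the preceding paragraph, $\tau$ extends to a $\W_b$-invariant Lipschitz map $N\to E_J$. This map is $\G$-equivariant, and near $B$ it is the smooth map $\sqrt{1-|\zeta|^2}\,\beta(p)$.

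Off $B$ we have $|\tau|<1$. There $\tau$ is smooth over each closed chamber of $\Sph(E_b)$ and is a diffeomorphism from each fiber of $\theta$ onto the open unit disc. Thus all elements of $\partial\tau(x)$ restrict to the same isomorphism on the tangent space of the fiber. Smooth $\tau$ by Remark \ref{smoothing}, without changing it near $B$. We obtain an equivariant map $\sigma$ such that, on $N-B$, $|\sigma|<1$ and $(\theta,\sigma)$ is a local diffeomorphism. Then
\[
\bigl(\sqrt{1-|\sigma|^2}\;\theta,\ \sigma\bigr):\ N\longrightarrow\Sph(E_b\oplus E_J)
\]
is an equivariant local diffeomorphism off $B$. Near $B$ it is the map $(p,\zeta)\mapsto(\zeta,\sqrt{1-|\zeta|^2}\,\beta(p))$, which is a local diffeomorphism as well.
\end{proof}

\begin{rem}
For reducible $\W$ one cannot simply define $L$ using all faces. Give $\Sph^3$ a non-negatively curved metric, invariant under the four coordinate reflections, in which two solid tori are joined by a flat neck $\mathbb T^2\times[0,1]$. All four distance functions are constant along the interval.
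\end{rem}

\section{Universal cover and deck transformations}

Let $\W$ be a co-compact reflection group of a complete non-negatively curved manifold $M$. Let $\Gamma$ be the deck group of the universal cover $\tilde M$, and $\G$ the discrete group of all lifts of elements of $\W$. The \emph{lifted reflection group} $\hat\W\lhd\G$ is generated by the reflections in $\G$.

Given a point on a mirror in $M$, the lift of the reflection that fixes a preimage of this point is again a reflection, and its mirror projects into the given one. It follows that $\G=\hat\W\Gamma$. It also follows that all mirrors in $M$ meet if $\hat\W$ has a fixed point.

\begin{proof}[Proof of the Corollary]
Since $\G$ is co-compact, the theorems of Cheeger--Gromoll \cite{CG1} and de Rham express $\tilde M$ as the product of a euclidean space and of compact irreducible factors. Isometries preserve the former and permute the latter, which have dimension at least two.

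At a fixed point, the differential of a reflection has a one-dimensional $(-1)$-eigenspace. So a reflection preserves all factors and acts non-trivially on just one. Hence $\hat\W$ is a product of reflection groups of the factors. On a compact factor either there is a fixed point or Theorem \ref{B} applies.

By \cite[Chapter V, \S3]{Bo}, the euclidean factor splits further. On each of the resulting factors, either the group is finite and has a fixed point, or its linear part is irreducible and its chamber is a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The group $\hat\W$ has no fixed point, so some factor $X$ in the Corollary is of the second or third kind. Write $\tilde M=X\times Y$. The chamber $C=C_X\times C_Y$ of $\hat\W$ has finitely many faces, and $M/\W=C/\A$, where $\A$ is the stabilizer of $C$ in $\G$.

Let $\A_0\lhd\A$ be the subgroup of finite index that preserves every face. It preserves the splitting $X\times Y$, because $TX$ is the smallest parallel distribution containing the normals of the faces that come from $C_X$. It acts trivially on $X$, because it fixes a vertex of $C_X$ (Corollary \ref{vertices}) and the basis of normals there. Thus $M/\W$ is a finite quotient of $C_X\times(C_Y/\A_0)$. By indecomposability $Y$ is a point, and $\tilde M=X$.

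Let $\gamma\in\Gamma$, and let $r\in\hat\W$ be a reflection with mirror $\Lambda$. The commutator $(\gamma r\gamma^{-1})r$ lies in $\Gamma$ and fixes $\gamma\Lambda\cap\Lambda$ pointwise. Since $\Gamma$ acts freely,
\begin{equation}\label{deck}
\gamma\Lambda\cap\Lambda=\emptyset\qquad\text{or}\qquad\gamma r=r\gamma .
\end{equation}

Suppose that $X=\R^n$. By \eqref{deck}, $\gamma\Lambda$ is parallel to $\Lambda$. So the linear part of $\gamma$ commutes with the linear part of $\hat\W$ and has an eigenvalue $\pm1$. By irreducibility it equals $\pm\mathrm{id}$, and $-\mathrm{id}$ would give $\gamma$ a fixed point. Thus $\Gamma$ is a discrete group of translations. Its span is invariant under the linear part of $\hat\W$, so it is $0$ or $\R^n$. Accordingly $M$ is $\R^n$ or a flat torus.

Suppose that $X$ is compact. By Theorem \ref{B} for the group $\hat\W$, any two mirrors meet, so $\Gamma$ centralizes $\hat\W$ by \eqref{deck}. Therefore Theorem \ref{B} applies to $\G=\hat\W\Gamma$, and we may assume that $\G$ acts linearly on $X=\Sph^n$. Each $\gamma\in\Gamma$ sends every simple root $\alpha$ to $\pm\alpha$, and these roots form a basis. As $\Gamma$ acts freely, $\gamma=\pm\mathrm{id}$. Hence $M$ is $\Sph^n$ or $\RP^n$, and $\W=\G/\Gamma$ acts linearly.
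\end{proof}

\end{document}
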